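\documentclass[aps,onecolumn,amsmath,amssymb,floatfix]{revtex4-1}
\begin{document}
\title{Entropic force of self-avoiding polymers on a sharp cone tip to two loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polymer tethered to the tip of a cone is repelled from a plate at distance $h$ with a force
$F={\cal A}\,k_BT/h$. For self-avoiding polymers, the dependence of $\cal A$ on the cone angle
$\Theta$ has been calculated only to first order in $\epsilon=4-d$. We show that a sharp cone
contributes a term $\Theta^p$ with $p=d-1-1/\nu$, as conjectured by Maghrebi, Kantor and Kardar,
and that its coefficient factorizes exactly into the hitting amplitude of a thin cylinder and
ratios of monomer densities defined without the cone. We compute every factor to order
$\epsilon^2$, for linear polymers and for stars with any number of arms. The density ratios are
found in closed form; the hitting amplitude contains one constant, given as an integral.
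\end{abstract}

\maketitle

Atomic force microscopes and optical tweezers resolve piconewton forces on single
molecules~\cite{neuman}. Near this level, a flexible polymer makes itself felt through the
configurations that it loses to the probe. The resulting force is insensitive to chemistry, but
it does reflect the shape of the probe and the self-avoidance of the chain. Here we determine
this dependence for a sharp probe, one order beyond existing calculations.

Maghrebi, Kantor and Kardar~\cite{MKK} considered a star of $f$ arms ($f=1$ is a linear chain)
whose core sits on the tip of a hard cone of semi-angle $\Theta$. When the distance $h$ to a hard
plate is large compared with a monomer and small compared with the polymer size $R_g$, they found
\begin{equation}\label{force}
F={\cal A}(f,\Theta)\,\frac{k_BT}{h},\qquad {\cal A}=\eta_{\rm cp}-\eta_{\rm c}.
\end{equation}
The exponents refer to the isolated cone (``s=c'') and to the cone touching the plate
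(``s=cp''). Each obstacle reduces the number of configurations by a factor
$R_g^{-(\eta_{\rm s}-\eta)}$. For self-avoiding polymers on a sharp cone they computed $\cal A$ to
first order in $\epsilon=4-d$, and conjectured that it approaches its limit as $\Theta^p$ with
$p=d-1-1/\nu$. A longer paper~\cite{MKK2} evaluates the first-order term at finite angles. Later
studies treat other shapes and attractive surfaces~\cite{ideal}, or report
simulations~\cite{hammer,polson}. We know of no second-order result for a solid cone.

To state our result, remove the cone and let the arms be infinitely long. At distance $r$ from
the core the monomer density is $\varrho_f\,r^{1/\nu-d}$ in free space. If the core is grafted to
the plate, it is $\varrho^{\rm p}_f\,r^{1/\nu-d}$ along the normal. Define the universal ratios
\begin{equation}
{\cal R}=\frac{\varrho_1^{\rm p}}{\varrho_1},\qquad Q_f=\frac{\varrho_f}{f\varrho_1},\qquad
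P_f=\frac{\varrho^{\rm p}_f}{f\varrho_1^{\rm p}}.
\end{equation}
Define also $k$ by writing $k\,(b/r)^p$ for the probability that a free chain, started at
distance $r\gg b$ from a cylinder of radius $b$, hits that cylinder. For $3\le d<4$ we obtain,
without expanding in $\epsilon$,
\begin{equation}\label{main}
{\cal A}(f,\Theta)={\cal A}(f,0)+f\,k\,\Gamma_p\,({\cal R}P_f-Q_f)\,\Theta^{p}+O(\Theta^{2p}),
\qquad \Gamma_p=\frac{\Gamma(\frac{1+p}{2})}{\sqrt\pi\,\Gamma(\frac p2)} .
\end{equation}
Our main result is the value of every factor to second order. With
$v=\epsilon/4+21\epsilon^2/128$,
\begin{align}
\ln\frac{\cal R}{4}&=-\Big(\frac18+\frac{\ln2}{4}\Big)\epsilon
+\Big(\frac{53}{256}-\frac{\pi^2}{192}-\frac{27\ln 2}{128}\Big)\epsilon^2,\label{R}\\
Q_f&=1-(f-1)v+(f-1)\Big[\frac92\zeta(3)+\frac52(f-2)\Big]v^2,\label{Q}\\
P_f&=1-\frac76(f-1)v+(f-1)\Big[\frac98\zeta(3)+\frac{64}{9}\ln2-\frac{89}{36}
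+\frac{307}{144}(f-2)\Big]v^2,\label{P}\\
k^{-1}&=1-v+\Big[\frac92\zeta(3)+{\cal I}-1-2\ln v\Big]v^2 .\label{k}
\end{align}
The errors at fixed $f$ are of order $\epsilon^3$, times logarithms in Eq.~\eqref{k}. The constant
$\cal I$ is defined in Eq.~\eqref{I}. Each factor in Eq.~\eqref{main} is universal by itself and
can be continued from $d=3$ separately. In Eq.~\eqref{k} this is done by keeping the cross-section
of the cylinder a disk. The derivations use renormalized field theory, including conformal
invariance at the fixed point; they are not mathematical proofs about lattice walks.

Equation~\eqref{main} rests on the small-radius expansion of Hanke, Eisenriegler and
Dietrich~\cite{HED}. It states that for $p>0$ the Boltzmann weight of a thin cylinder can be
replaced by $1-Ab^p\int dz\,\rho$, where $\rho$ is the monomer density on the axis and $A$ does not
depend on other, distant, obstacles. A sharp cone is locally a cylinder of radius $b=\Theta z$.
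Its section $dz$ therefore removes a fraction
$A(\Theta z)^p\varrho_f z^{1/\nu-d}dz=A\varrho_f\Theta^p\,dz/z$ of the configurations. By scale
invariance the logarithm exponentiates, so that
\begin{equation}\label{shift}
\eta_{\rm c}(\Theta)-\eta_{\rm c}(0)\simeq A\varrho_f\Theta^p,\qquad
\eta_{\rm cp}(\Theta)-\eta_{\rm cp}(0)\simeq A\varrho^{\rm p}_f\Theta^p .
\end{equation}
Two separated insertions of $\rho$ contribute at order $\Theta^{2p}$, while coincident ones are
already included in $A$. The taper of the cone, and operators of higher dimension such as the
stress tensor, contribute at order $\Theta^2$ or beyond. Applied to a straight cylinder, the same
expansion gives
\begin{equation}
k\,(b/r)^p=Ab^p\varrho_1\int_{-\infty}^\infty\frac{dz}{(z^2+r^2)^{(1+p)/2}}
=\frac{A\varrho_1}{\Gamma_p}\,(b/r)^p .
\end{equation}
Eliminating $A$ yields Eq.~\eqref{main}. The conjectured exponent is thus the known exponent of a
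thin cylinder, and the remaining task is to compute the coefficient.

We use the $n\to0$ field theory with dimensional regularization. The phantom propagator is
$G_0=c_dr^{2-d}$, with $c_d^{-1}=(d-2)S_d$ and $S_d$ the area of the unit sphere, and each contact
has weight $-u$. The core is at the origin, and the density is observed at the point $x$ on the
axis with $|x|=1$. The bare coupling $v_0=uS_dc_d^2$ is renormalized by $v_0=v+4v^2/\epsilon$, and
$v$ is finally set to the fixed-point value quoted above. We also use the standard
results~\cite{diehl}
\begin{equation}\label{known}
\frac1\nu=2-\frac\epsilon4-\frac{11\epsilon^2}{128},\qquad \eta=\frac{\epsilon^2}{64},\qquad
\eta_\parallel=2-\frac\epsilon4-\frac{19\epsilon^2}{128},
\end{equation}
in terms of which ${\cal A}(1,0)=(\eta_\parallel-\eta)/2$.

For a single chain, $\rho(x)$ is minus the derivative of $\ln G(x_1,x_2)$ with respect to a
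potential at $x$, where $G$ is the full propagator, $x_1\to0$ and $x_2\to\infty$. In this limit
$G(x_1,y)G(z,x_2)/G(x_1,x_2)\to K(y)K'(z)$, and we set $\rho_0=KK'$. Differentiating the
self-energy $uG(y,y)\delta(y-z)-u^2G(y,z)^3$ gives
\begin{equation}\label{BS}
\rho(x)+u\int_y G(x,y)^2\rho(y)=\rho_0(x)
+3u^2\int_{y,z} G(x,y)G(x,z)G(y,z)^2K(y)K'(z)+O(u^3).
\end{equation}
Write the term containing the first integral as $(v_0j+v_0^2m)\rho(x)$, and the last term as
$3v_0^2t\,\rho_0(x)$. Here $j$ and $t$ involve only phantom quantities. The coefficient $m$
contains the first-order changes of $G$ and of $\rho(y)/\rho(x)$; it is finite in $d=4$, because
these relative changes vanish at $y=x$. Then
\begin{equation}\label{log}
\ln(\rho/\rho_0)=-v_0j+v_0^2\big(\tfrac12j^2-m+3t\big).
\end{equation}

\par\noindent$\bullet$
{\it In free space,} $K=G_0$ and $K'=1$. Newton's shell theorem gives
\begin{equation}
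\int_y|x-y|^{\delta-d}\,|y|^{2-d}=S_dN(\delta),\qquad N(\delta)=\frac1\delta+\frac1{d-2-\delta},
\end{equation}
so that $j=N(\epsilon)$ and $t=N(\epsilon)N(2\epsilon)$. The first-order change of the profile is
$-v\ln|y|$. It is odd under the inversion $y\to y/|y|^2$, and hence $m=0$. As a check, restoring
$v_0\to v_0|x|^\epsilon$ in Eq.~\eqref{log} gives $2-1/\nu-\eta=v-3v^2/2$, in agreement with
Eq.~\eqref{known}.

\par\noindent$\bullet$
{\it At the plate,} the phantom quantities are $K=2(d-2)c_d\,y_\perp/|y|^d$, $K'=z_\perp$ and
$G=G_0-\bar G_0$, where the bar denotes the image term. In $d=4$,
\begin{equation}\label{split}
G(x,y)^2=G_0^2+\bar G_0^2-\frac{G(x,y)}{8\pi^2x_\perp y_\perp}.
\end{equation}
We first need the profile at one loop. Fourier transformation shows that convolution with
$uG_0^2$ multiplies $|y|^{\omega-2}$ times a spherical harmonic of degree $l$ by
$v_0|x|^\epsilon\beta_l(\omega)$, where, up to $O(\epsilon)$,
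\begin{equation}\label{beta}
\beta_l(\omega)=\frac1\epsilon+\frac12-\frac12\big[H_{(l+\omega)/2}+H_{(l-\omega)/2}\big]
\end{equation}
and $H_z$ is the harmonic number. Let $\theta$ be the angle from the axis. The first two terms of
Eq.~\eqref{split} then turn $\cos^2\theta$ into $\beta_2\cos^2\theta+(\beta_0-\beta_2)/4$, and
$(\beta_0-\beta_2)/4=1/(4-\omega^2)$. The third term contributes $-1/(4-\omega^2)$, since
$-\nabla^2(r^{\omega-1}\cos\theta)=(4-\omega^2)r^{\omega-3}\cos\theta$. Thus
$|y|^\omega\rho_0$ is an eigenfunction of the loop at every $\omega$, with $\beta=\beta_2$ at the
plate and $\beta=\beta_0$ in free space.

The tadpole $uG(y,y)=-v/(2y_\perp^2)$ changes the angular factor of $\rho_0$ to
$\cos^{2-v}\theta$. Combining this with the loop at $\omega=0$, we find
\begin{equation}\label{profile}
\rho(y)/\rho(x)=\frac{y_\perp^2}{|y|^d}\,(1-v\ln y_\perp).
\end{equation}
To this order, the profile has the form $y_\perp^{1/\nu}/|y|^d$ conjectured by
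Bernard~\cite{bernard}.

The two-loop integrals become one-dimensional if the half-space is regarded as a hyperbolic
space~\cite{AdS} centered on $x$. Let
\begin{equation}
\xi=\frac{|x-y|^2}{4x_\perp y_\perp},\qquad C=\cosh\sigma=1+2\xi,\qquad
\lambda=\ln\frac{1+\xi}{\xi},\qquad E=\ln(1+\xi)+\xi\lambda .
\end{equation}
In $d=4$, write $G\propto \phi(\xi)/[x_\perp y_\perp\xi(1+\xi)]$. The equation for $G$ in the
tadpole potential is $\phi''=-v\phi/[2\xi(1+\xi)]$, solved by $\phi=1+vE/2$. Expanding the image
formula in $\epsilon$ as well,
\begin{equation}\label{G}
G(x,y)=c_d\,(y_\perp\sinh^2\sigma)^{1-d/2}\big[1+\tfrac12(v-\epsilon)E\big].
\end{equation}
The volume element is $y_\perp^d\sinh^{d-1}\sigma\,d\sigma$ times the solid angle at $x$. If
$\vartheta$ is the polar angle at $x$, then $1/y_\perp=C-\sinh\sigma\cos\vartheta$ and
$\cos^{-2}\theta=1+\sinh^2\sigma\sin^2\vartheta$. The angular average of $\cos^{2\Delta}\theta$ is
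therefore
\begin{equation}\label{avg}
C^{1-2\Delta}\,{}_2F_1\big(\tfrac d2-\Delta,\tfrac12;\tfrac d2;-\sinh^2\sigma\big).
\end{equation}
Our integrands carry the weight $y_\perp^{d-2}\rho_0\propto\cos^d\theta$, whose average is simply
$C^{1-d}$. Under $\vartheta\to\pi-\vartheta$, the even parts of $1/y_\perp$ and $\ln y_\perp$ are
$C$ and $\ln\cos\theta$. Differentiating Eq.~\eqref{avg} in $\Delta$, the weighted mean of
$\ln y_\perp$ in $d=4$ is
\begin{equation}
L=\ln\frac{1+C}{2C}-\frac{C-1}{2(C+1)} .
\end{equation}
The radial measure is $d\sigma\,\sinh^{3-d}\sigma\,C^{1-d}$, which in $d=4$ becomes
$dM=dC/[(C^2-1)C^3]$ on $C>1$. The substitution $C\to1/C$ and partial fractions give
$\int E\,dM=\frac{\pi^2}{24}+\frac12\ln^22-\frac12\ln2$ and
$\int L\,dM=\frac34-\frac{\pi^2}{24}+\frac12\ln^22-\ln2$. Equations~\eqref{profile} and \eqref{G}
then yield
\begin{align}
m&=\int(E-L)\,dM=\frac{\pi^2}{12}+\frac{\ln2}{2}-\frac34,\\
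j&=\tfrac12B\big(\tfrac\epsilon2,2-\epsilon\big)-\epsilon m
=\frac1\epsilon-\frac12+\frac{1-\ln2}{2}\,\epsilon .
\end{align}
Here $B$ is Euler's beta function, and the term $-\epsilon m$ comes from the factor
$y_\perp^\epsilon(1-\epsilon E)$ in the phantom integrand.

For $t$ we integrate over $z$ first. In the whole space,
\[
u\int_zG_0(x-z)G_0(z-y)^2z_\perp=v_0N(\epsilon)G_0(x-y)|x-y|^\epsilon
\Big[y_\perp+\frac{\epsilon\,(x_\perp-y_\perp)}{2+\epsilon}\Big].
\]
We apply this to $x$ and to its image. For the last term of Eq.~\eqref{split} we use
$\int_zG(x,z)G(z,y)=\lambda/(16\pi^2)$. Together these give
\begin{equation}
u\int_zG(x,z)G(y,z)^2z_\perp=v_0\,y_\perp G(x,y)\Big[N(\epsilon)|x-y|^\epsilon
+\frac{C}{2y_\perp}-\frac12-\frac{\xi\lambda}{2}-\frac{(C^2-1)\lambda}{4y_\perp}\Big].
\end{equation}
Since $|x-y|^2=y_\perp\sinh^2\sigma/(1+\xi)$, the logarithms recombine into $E-L$:
\begin{align}
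t&=\tfrac12N(\epsilon)B\big(\epsilon,2-\tfrac32\epsilon\big)-\tfrac32m
+\int_1^\infty\frac{dC}{C^3}\Big(\frac12-\frac{C\lambda}{4}\Big)\nonumber\\
&=N(\epsilon)\Big(\frac1{2\epsilon}-\frac12\Big)+\frac98-\frac54\ln2 .
\end{align}

The differences between plate and free space are $\Delta j=-1-\frac\epsilon2\ln2$,
$\Delta(j^2/2)=-\frac1\epsilon-\frac12\ln2$ and $\Delta t=-\frac1\epsilon-\frac18-\frac54\ln2$.
The poles in Eq.~\eqref{log} cancel against the renormalization of $v_0$, leaving at the fixed
point
\begin{equation}\label{X}
\Delta\ln(\rho/\rho_0)=v+\Big(\frac38-\frac{\pi^2}{12}-\frac34\ln2\Big)v^2 .
\end{equation}

It remains to compare the two values of $\rho_0$. Normalize
$(4x_\perp y_\perp)^{(d-2+\eta)/2}G$ to $\xi^{-(d-2+\eta)/2}$ at small $\xi$, and let it decay as
$\mu^2\xi^{-(d-2+\eta_\parallel)/2}$ at large $\xi$. By the definition of $\rho_0$, the required
ratio is $2^{\eta_\parallel-\eta}\mu^2$. The propagator is known to second order~\cite{BCFT}, and
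$\mu^2$ can be recovered in two steps. A potential proportional to $y_\perp^{-2}$, adjusted to
produce the correct $\eta_\parallel$, gives a hypergeometric propagator with
\[
\mu^2=\frac{\Gamma(\frac{d-2+\eta_\parallel}{2})\,\Gamma(\frac{\eta_\parallel}2)}
{\Gamma(\eta_\parallel)\,\Gamma(\frac d2-1)} .
\]
The self-energy $-u^2G^3$ adds to $\phi$ a term obeying $(W\delta\phi'')''=v^2/(4W^3)$, where
$W=\xi(1+\xi)$. The solution that is bounded at infinity has
$\delta\phi''=\frac{v^2}{8}[W^{-2}+(12-6C\lambda)/W]$. Because $(C\lambda)''=W^{-2}$, it runs from
$-\frac{v^2}8\ln\xi$ at small $\xi$ to
\[
\delta\phi(\infty)=\frac{v^2}{8}\Big[2+\int_0^\infty\frac{6C\lambda-12}{1+\xi}\,d\xi\Big]
=\frac{14-\pi^2}{8}\,v^2 .
\]
Hence $\mu^2=1-3\epsilon/8+23\epsilon^2/256$. Adding $\ln(2^{\eta_\parallel-\eta}\mu^2)$ to
Eq.~\eqref{X} gives Eq.~\eqref{R}.

For star polymers it is convenient to treat $\tau=\ln r$ as a time. An arm is then a particle on
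the unit sphere or hemisphere, with axially symmetric modes $\Psi_n$ of frequency $\Omega_n$, and
$\rho_0=\Psi_1^2/(2\Omega_1)$. Exponents are energies, and the axial density is the derivative of
the energy with respect to a potential on the axis. Each arm exposes the others to the potential
$U=u\rho_0$. We write $-\chi[U]$ for the relative change of the axial density caused by a weak
potential, and set $\chi_*=\chi[u\rho_0]/v_0$ for phantom arms.

To second order the interaction energy of two arms is
\begin{equation}\label{pair}
u\int\rho_0^2-u^2\langle\rho_0|\,3{\cal B}_0+{\cal B}_{2\Omega_1}|\rho_0\rangle,\qquad
{\cal B}_\omega=\int d\tau\,e^{\omega\tau}G^2 .
\end{equation}
The factor 3 counts the crossed ladder and the two vertex corrections. The last term is the
ladder; its pole at $\omega=2\Omega_1$ merely iterates the first term and is omitted. In $d=4$
the first term equals $v$ in both geometries.

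A potential on the axis changes a loop in three ways: through $\rho_0$, through $\omega$, and
through the two internal lines. Since $\rho_0$ is an eigenfunction of ${\cal B}_\omega$, the
relative change in the density of one arm is $v_0^2\Lambda(\omega)$, with
\begin{align}
\Lambda(\omega)&=\chi_*\beta(\omega)-\beta'(\omega)+\kappa(\omega),\\
v^2\kappa(\omega)&=\sum_{n,n',n''}\int\frac{dq}{2\pi}\,
\frac{2\Omega_1\,nn'\,U_{nn''}U_{n''n'}}
{(q^2+\Omega_n^2)(q^2+\Omega_{n'}^2)[(q+i\omega)^2+\Omega_{n''}^2]} .\label{kappa}
\end{align}
We used $\Psi_n\propto\sin(\Omega_n\theta)/\sin\theta$ in $d=4$, so that $\Psi_n(0)=n\Psi_1(0)$.
Both $Q_f$ and $P_f$ therefore have the form
\begin{equation}\label{star}
1-(f-1)v_0\chi_*+(f-1)v_0^2\big[3\Lambda(0)+\Lambda(2\Omega_1)+D\big]+(f-1)(f-2)v^2Z .
\end{equation}
Values at $2\Omega_1$ mean the constant term of the Laurent series in $\delta=2\Omega_1-\omega$.
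The term $D$ collects the tadpole corrections, and $Z$ comes from the tree diagrams joining three
arms. The poles $4\chi_*/\epsilon$ again cancel against the renormalization of $v_0$. Tree
diagrams dominate at large $f$~\cite{badel}, so $Z$ is the coefficient of $(vf)^2$ in the relative
axial density of an arm in the self-consistent potential $uf\Psi^2/(2\Omega)$.

\par\noindent$\bullet$
{\it In free space,} $U=(d-2)v_0$ is constant, and $\chi_*=2/(d-2)\simeq1+\epsilon/2$. The tadpole
vanishes and the density is isotropic, so $D=0$. With $\Omega_n=n$,
\begin{equation}
\kappa(\omega)=\sum_{n\ge1}\Big[\frac{2}{n(4n^2-\omega^2)}+\frac{16n}{(4n^2-\omega^2)^2}\Big],
\qquad \kappa(0)=\frac32\zeta(3),\qquad \kappa(2)=\frac34 .
\end{equation}
Equation~\eqref{beta} gives $\beta(2-\delta)=\frac1\epsilon+\frac1\delta-\frac\delta4$. The finite
parts are thus $\Lambda(0)=\frac12+\frac32\zeta(3)$ and $\Lambda(2)=\frac12$. The self-consistent
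frequency obeys $\Omega^2=1+2vf/\Omega$, or $\Omega=1+vf-\frac32(vf)^2$. The density is
proportional to $1/\Omega$, so $Z=5/2$. This establishes Eq.~\eqref{Q}. (The quantity $Q_f$ is a
ratio of operator product coefficients; see Ref.~\cite{OPE} for related expansions.)

\par\noindent$\bullet$
{\it At the plate,} $\Psi_1\propto\cos^a\theta$, where $a=1$ for phantom arms and $a=1-v/2$ with
the tadpole. A potential $\cos^2\theta$ mixes this mode only with the next one, and first-order
perturbation theory gives
\begin{equation}\label{chi}
\chi[\cos^2\theta]=\frac{d-1}{(2a+d)^2}+\frac{2(2a+1)}{(2a+d)(2a+d-2)^2}.
\end{equation}
For $a=1$ we have $U=2(d-2)^2v_0\cos^2\theta$, so that $\chi_*=\frac76-\frac56\epsilon$. Away from
the axis, the relative change of density in $d=4$ is $-v(8\cos^2\theta-1)/6$.

There are two contributions to $D$. The first is the loop of Eq.~\eqref{BS} acting on this
angular dependence. By Eq.~\eqref{avg}, the weighted mean of $\cos^2\theta-1$ is
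$-3(C^2-1)/(4C^2)$, and the contribution is $-\int_1^\infty dC/C^5=-\frac14$.

The second comes from the shift of $a$, and equals $\frac12\partial_a\chi[U]/v$ with
$U=4\sqrt\pi\,v\cos^{2a}\theta\,\Gamma(a+1)/\Gamma(a+\frac12)$. At fixed $U$, Eq.~\eqref{chi}
contributes $-\frac79$ to the derivative. To treat the change of $U$, let $\varphi=\pi/2-\theta$.
Outside a cone, the energy due to $U$ in $d=4$ is $\pi^{-1}\int\sin^2(\Omega\varphi)\,U\,d\varphi$.
A thin cone shifts the energy in proportion to the axial density, so differentiation at
$\Omega=2$ gives $\chi[U]=-\pi^{-1}\int_0^{\pi/2}\varphi\sin(4\varphi)\,U\,d\varphi$. With
$\partial_aU=8v\sin^2\varphi\,[2\ln(2\sin\varphi)-1]$, this contributes
$\frac83\ln2-\frac{13}{9}$. Altogether $D=\frac43\ln2-\frac{49}{36}$.

In Eq.~\eqref{kappa} we now have $\Omega_n=2n$ and the tridiagonal matrix
$U_{nn'}=2v(2\delta_{nn'}+\delta_{n,n'\pm1})$. Partial fractions in $q^2$ express each integral
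through $J(S)=S/(S^2-\omega^2/4)$ and $J'=dJ/dS$, at $S=n+n''$ or $S=n'+n''$. Collecting terms,
\begin{equation}
2\kappa(\omega)=\sum_{S=2,4,\dots}\Big[\frac{4J}{S^2}+\frac{4J}{S^2-1}-\frac{2J'}{S}\Big]
+\sum_{S=3,5,\dots}\Big[\frac{3J-SJ'}{S^2-1}+\frac{4J}{(S^2-1)^2}\Big].
\end{equation}
At $\omega=0$ the even sum is $\frac34\zeta(3)+4\ln2-2$ and the odd sum is $\frac14$. At
$\omega=4-\delta$ the term $S=2$ is $\frac2{\delta^2}+\frac7{3\delta}+\frac{31}{96}$, the other
even terms sum to $\frac7{32}+\frac{19}{18}-\frac43\ln2$, and the odd terms sum to
$\frac89\ln2-\frac1{12}$. Using
$\beta(4-\delta)=\frac1\epsilon+\frac1\delta-\frac5{12}-\frac{49}{144}\delta$, the finite parts are
\begin{equation}
\Lambda(0)=\frac38\zeta(3)+2\ln2-\frac{35}{24},\qquad \Lambda(4)=-\frac5{72}-\frac29\ln2 .
\end{equation}

Finally, with $s=16vf/\Omega$, the normalized self-consistent solution is
\begin{equation}
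\Psi=\Big(1-\frac{s^2}{4608}\Big)\Psi_1-\Big(\frac s{48}-\frac{s^2}{576}\Big)\Psi_2
+\frac{s^2}{2048}\Psi_3,\qquad \Omega^2=4+\frac s2-\frac{s^2}{64}.
\end{equation}
Thus $\Omega=2+vf-(vf)^2$, and $\Psi(0)^2/\Omega\propto1-\frac76vf+\frac{307}{144}(vf)^2$.
Substitution in Eq.~\eqref{star} gives Eq.~\eqref{P}.

These results pass two independent checks. First, the residue of the ladder is the square of the
first-order energy, so $\Lambda$ must have only the simple pole $2\chi_*/\delta$. This holds in
both geometries. Second, the exact surface dimension $d$ of the two-leg operator~\cite{BC}
implies ${\cal A}(2,0)=1/\nu$. At the plate $u\int\rho_0^2=v_0(1-7\epsilon/12+v/6)$, compared with
$v_0$ in free space. Equation~\eqref{pair} then gives
\[
{\cal A}(2,0)-2{\cal A}(1,0)=\Big(-\frac73+\frac16+3+\frac5{12}\Big)v^2=\frac{5\epsilon^2}{64},
\]
which is the value required by Eq.~\eqref{known}. Integrating the two self-consistent frequencies
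over $f$ supplies the three-arm term. The first term of Eq.~\eqref{main}, a difference of the
usual surface and bulk star exponents~\cite{ohno}, is then
\begin{equation}\label{A0}
\frac{{\cal A}(f,0)}{f}=1-\frac\epsilon8+\Big[-\frac{21}{256}+\frac{5(f-1)}{128}
+\frac{(f-1)(f-2)}{96}\Big]\epsilon^2 .
\end{equation}

We now turn to $k$. Give the cylinder $2+\alpha$ transverse dimensions, so that its exponent is
$\bar p=\alpha+2-1/\nu$. It is nearly marginal for small $\alpha$ and $\epsilon$, as are the
obstacles of Ref.~\cite{slutsky}. We want $\alpha=0$, for which $\bar p=p$ in $d=3$. Let $\psi$ be
the probability of missing the cylinder from the distance $r=be^\ell$. Then $g=d\ln\psi/d\ell$ is
a renormalized coupling of the cylinder, with a flow $dg/d\ell=-\bar pg-b_2g^2-\cdots$ whose
coefficients are regular in $\alpha$ and $\epsilon$.

At one loop $\nabla^2\psi=V\psi$, where $V$ is the tadpole, and hence
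$dg/d\ell=-\alpha g-g^2+r^2V$. For $\alpha=0$, the partial-wave expansion of the propagator gives
$r^2V=-v\,w(\ell)/\ell^2$, with
\begin{equation}
w(\ell)=2\ell^2\sum_{n=-\infty}^\infty\int_0^\infty dq\,q\,K_n(q)^2\,
\frac{I_n(qe^{-\ell})}{K_n(qe^{-\ell})},
\end{equation}
where $I_n$ and $K_n$ are modified Bessel functions. The limit $w(0)=1/2$ is the tadpole of a
plate. Far from the cylinder only the lowest partial wave matters. For general $\alpha$,
eliminating $b$ through $(b/r)^\alpha=g/(g+\alpha)$, it gives
\begin{equation}
r^2V=-vg\,\Big\langle\frac1{1-g(Y-1)/\alpha}\Big\rangle,\qquad
Y=\frac{\Gamma(1-\alpha/2)}{\Gamma(1+\alpha/2)}\Big(\frac q2\Big)^\alpha ,
\end{equation}
understood as a series in $g$. The average has the weight $qK_{\alpha/2}(q)^2$, whose Mellin
transform gives $\langle Y\rangle=1/(1+\alpha)$. At $\alpha=0$ it shows that $(Y-1)/\alpha$ has
mean $-1$ and variance $1$. Consequently
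\begin{equation}\label{b2}
b_2=1-\frac{v}{1+\alpha}+O(\epsilon^2),\qquad w(\ell)=\ell-1+\frac2\ell+O(\ell^{-2}).
\end{equation}

The missing two-loop term of $b_2$ is fixed by the marginal case $\bar p=0$, where the flow
follows from the operator product expansion~\cite{cardy}. Let the cylinder have the weight
$\exp(-g_0\int\rho)$, and let $S$ be the area of the unit sphere within its axis. Then
$g=S\varrho_1g_0$ to leading order. The neighborhood of an interior monomer is a two-arm star, so
two nearby insertions fuse as $\rho(x)\rho(y)\to\varrho_2|x-y|^{1/\nu-d}\rho(x)$. This gives
$dg_0/d\ell=-S\varrho_2g_0^2/2$, or $b_2=Q_2$, which agrees with Eq.~\eqref{b2} at first order.
Marginality occurs at $\alpha\simeq-v$. Moving from there to $\alpha=0$ with Eq.~\eqref{b2}, we
obtain $b_2=Q_2+v^2$.

The variable $y=1/g$ vanishes on the cylinder and, to the required accuracy, obeys
\begin{equation}
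\frac{dy}{d\ell}=\bar p\,y+b_2+v\,[w(y)-y+1].
\end{equation}
At large distance $g\simeq\bar pk\,e^{-\bar p\ell}$. We multiply by $e^{-\bar p\ell}$ and
integrate, using $e^{\bar p\ell}\simeq1+\bar py$ in the last term:
\begin{align}
\frac1k&=b_2+v\bar p\int_0^\infty\frac{w(y)-y+1}{(1+\bar py)^2}\,dy
\simeq b_2+v^2\,({\cal I}-2-2\ln v),\\
{\cal I}&=\int_0^\infty\Big[w(\ell)-\ell+1-\frac{2}{1+\ell}\Big]d\ell .\label{I}
\end{align}
This is Eq.~\eqref{k}. The integral $\cal I$ converges by Eq.~\eqref{b2}. We have neither reduced
it to known constants nor evaluated it numerically.

At first order, Eqs.~\eqref{main}, \eqref{Q} and \eqref{P} reproduce the inter-arm coefficient
$-11(f-1)\epsilon/(12\pi)$ of Ref.~\cite{MKK}. We disagree with the single-chain constants given
there. If the non-logarithmic loop corrections are $c_{\rm c}\epsilon\Theta$ and
$c_{\rm cp}\epsilon\Theta$, Eq.~\eqref{R} requires
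$c_{\rm cp}-4c_{\rm c}=(\frac32-\ln2)/\pi\approx0.26$, whatever the value of $k$. The quoted values
$c_{\rm c}=0.16$ and $c_{\rm cp}=0.66$ give $0.02$.

In three dimensions, published lattice exponents~\cite{clisby} give $p=0.298$, $\Gamma_p=0.125$
and ${\cal A}(1,0)=0.816$. Equation~\eqref{R} reads
$\ln({\cal R}/4)=-0.298\epsilon+0.009\epsilon^2$, so $\cal R$ changes only from $2.97$ to $3.00$
between first and second order. For a phantom chain it is 2. We thus estimate
\begin{equation}
{\cal A}(1,\Theta)\approx0.816+2.0\,(\eta_{\rm c}-\eta)\approx0.816+0.25\,k\,\Theta^{0.298}.
\end{equation}
The first form holds for a sharp tip of any cross-section, since the shape enters only through
$A$. Because $p$ is small, the terms of order $\Theta^{2p}$ will be important at ordinary angles.
The series for $Q_f$ and $P_f$ also need resummation at $\epsilon=1$. The most direct test would
be to measure $\cal R$, $Q_f$ and $P_f$ in simulations that contain no cone at all.

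The second order also changes a qualitative conclusion. At first order, interactions between arms
lower the force per arm~\cite{MKK}. That effect vanishes as $\Theta^p$, whereas the inter-arm
terms in Eq.~\eqref{A0} are positive and survive. For a sufficiently sharp tip, the force per arm
therefore increases. In $d=3$ its amplitude rises from $0.816$ for one arm to $1/(2\nu)=0.851$ for
two. This competition may bear on the absence of a clear decrease in simulations at
$\Theta=45^\circ$~\cite{polson}, although that angle lies outside our expansion. If the plate is
replaced by a second sharp cone of comparable angle $\Theta'$, Eq.~\eqref{shift} gives
${\cal A}\simeq fk\Gamma_pQ_f\,\Theta'^{\,p}$, for any fixed nonzero angle between the axes.

In summary, the force amplitude of a self-avoiding polymer on a sharp cone varies as
$\Theta^{d-1-1/\nu}$, with a coefficient fixed by universal properties of the polymer in simpler
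geometries. We have computed these properties to two loops for any number of arms. The
corresponding calculation at finite cone angle remains open.

\end{document}
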